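\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hes}{Hess}

\title[Brake orbits on non-compact hypersurfaces]{On brake orbits of non-compact mechanical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Van den Berg, Pasquotto, Rot and Vandervorst found a contractible periodic orbit on mechanical energy hypersurfaces over non-compact manifolds with flat ends, under an asymptotic condition on the potential and conditions on homology. We give a short proof of their theorem, by one minimax argument on the space of paths with free endpoints. It needs no penalization and no bounds on curvature or injectivity radius. It therefore applies to every complete metric, and the orbit it produces is a brake orbit.

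\vspace{0.1in}
\noindent{\em AMS Subject Class:} 37J46, 58E05, 70H12.

\noindent{\em Keywords:} Periodic orbits, brake orbits, mechanical Hamiltonians, path space, linking.

\section{Introduction}

Does a regular level set $\Sigma$ of a Hamiltonian carry a periodic orbit? For compact $\Sigma\subset\mR^{2n}$ the answer is yes in the star-shaped and convex cases, by Rabinowitz~\cite{rabinowitz} and Weinstein~\cite{weinstein}, and in the contact type case, by Viterbo~\cite{viterbo}. For \emph{mechanical} Hamiltonians, which are sums of a kinetic and a potential energy, compact levels were treated by Bolotin~\cite{bolotin}, Gluck and Ziller~\cite{gluckziller} and Benci~\cite{benci}.

A non-compact mechanical level may have no periodic orbit, as a freely falling body shows. Offin~\cite{offin} obtained orbits by minimization when the projection of $\Sigma$ has disconnected boundary. Van den Berg, Pasquotto and Vandervorst~\cite{bpv} gave a homological criterion in $\mR^{2n}$, and together with Rot~\cite{bprv} they extended it to cotangent bundles of non-compact manifolds with flat ends. Suhr and Zehmisch~\cite{sz} then weakened flatness to bounded geometry and removed a hypothesis on the loop space.

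The proofs in \cite{bpv,bprv,sz} share one scheme. They penalize the free period action on loops, verify the Palais--Smale condition, find critical points by linking, and remove the penalty by a second round of estimates. The purpose of this paper is to give a more direct proof.

\subsection{Main result}

Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension $n$ without boundary, $V:M\to\mR$ is smooth, and
\[
H(q,p)=\tfrac12|p|^2+V(q),\qquad \Sigma=H^{-1}(0),\qquad N=\{q\in M\mid V(q)\le0\}.
\]
We identify $T^*M$ with $TM$ by the metric. Homology has coefficients in a fixed commutative ring. The standing assumptions are:
\begin{itemize}
\item $\Sigma$ is \emph{regular}: $dH\ne0$ on $\Sigma$, or equivalently, $0$ is a regular value of $V$;
\item $V$ is \emph{asymptotically regular}: there are a non-empty compact set $K$ and a constant $V_\infty>0$ with
\[
|\grad V|\ge V_\infty\ \text{ on } M\setminus K,\qquad
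\frac{\|\hes V(q)\|}{|\grad V(q)|}\to0\ \text{ as } d(q,K)\to\infty .
\]
\end{itemize}
The following is the main theorem of~\cite{bprv}, without its hypothesis of flat ends. We write $\Lambda M$ for the free loop space.

\begin{theorem}\label{thm:main}
Let $M$ be non-compact and orientable. Suppose that for some $0\le k\le n-1$
\begin{enumerate}
\item[(i)] $H_{k+1}(\Lambda M)=H_{k+2}(\Lambda M)=0$, and
\item[(ii)] $H_{k+n}(\Sigma)\ne0$.
\end{enumerate}
Then $\Sigma$ carries a periodic orbit that is contractible in $T^*M$.
\end{theorem}

A \emph{brake orbit} is a trajectory $(q,p)$ of the Hamiltonian vector field $X_H$ with $p(0)=0$ and $p(T)=0$ for some $T>0$. Such a trajectory runs back and forth along an arc, so it is periodic and contractible. We deduce Theorem~\ref{thm:main} from the next statement, which also contains the theorem of~\cite{sz}.

\begin{theorem}\label{thm:brake}
If $N\neq M$ and $H_*(M,M\setminus N)\ne0$, then $\Sigma$ carries a brake orbit.
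\end{theorem}

We work with the product of the kinetic and potential integrals on paths with free endpoints. Along a path, unlike along a loop, the force can always be integrated to a momentum. This turns an almost critical path into an approximate trajectory. A single inequality, \eqref{eq:key} below, then confines these trajectories to a compact set and leads to bounds on their duration (Section~\ref{sec:cerami}). It replaces the penalization and its removal. In particular it replaces the lower bound on the period, for which \cite{bprv} uses flat charts and \cite{sz} uses harmonic coordinates.

The topology also becomes shorter. One exact sequence and duality lead from $\Sigma$ to $N$ (Section~\ref{sec:top}). The link is defined by the initial point and the energy of a path, and it is detected by one excision (Section~\ref{sec:link}). We need neither a tubular neighborhood of the constant loops, as in~\cite{bprv}, nor a rearrangement of handles, as in~\cite{sz}. The usual deformation argument finishes the proof (Sections~\ref{sec:minimax} and~\ref{sec:proof}).

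Several ingredients are borrowed. Van Groesen~\cite{groesen} used the product functional to find brake orbits in $\mR^n$. The weight in \eqref{eq:cerami} is of the kind introduced by Cerami~\cite{cerami}; see~\cite{llz} for its use in fixed energy problems. Contreras~\cite{contreras} showed, on closed manifolds, that contact type controls the periods of Palais--Smale sequences in a weighted metric. Our vector field $X$ is a rescaling of the one used in \cite{bprv,sz} to bound periods from above. The plan of Section~\ref{sec:link} comes from \cite{bpv,bprv}: shrink $N$, surround it by curves of small fixed energy, and link these with curves that linger where $V>0$.

\section{Cerami sequences}\label{sec:cerami}

Let $P=H^1([0,1],M)$, with no condition on the endpoints, and put
\[
\cE(c)=\frac12\int_0^1|c'|^2\,ds,\qquad \cW(c)=\int_0^1V(c)\,ds,\qquad \cJ=-\cE\,\cW .
\]
We use the standard facts that $P$ is a smooth Hilbert manifold, that these functionals are smooth, and that the metric $\|\xi\|^2=\int_0^1(|\xi|^2+|\nabla_s\xi|^2)\,ds$ is complete; see \cite[\S\S2.3--2.4]{klingenberg}. (Completeness of $M$ suffices for the last fact: a Cauchy sequence converges uniformly, so it involves only a compact part of $M$.) A \emph{Cerami sequence at level $a$} is a sequence $c_j\in P$ with
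\begin{equation}\label{eq:cerami}
\cJ(c_j)\to a,\qquad \sqrt{1+\cE(c_j)}\;\|d\cJ(c_j)\|\to0 .
\end{equation}

To make use of asymptotic regularity, define
\[
\omega=\sqrt{1+|\grad V|^2},\qquad X=-\frac{\grad V}{\omega},\qquad \eta=\frac{\|\hes V\|}{\omega}.
\]
The function $\eta$ tends to zero at infinity, and so it is bounded. For a tangent vector $v$ and $u=\omega^{-1}\nabla_v\grad V$ we have $d\log\omega(v)=-\langle X,u\rangle$ and $\nabla_vX=-u+\langle X,u\rangle X$. Hence
\begin{equation}\label{eq:X}
|X|<1,\qquad \|\nabla X\|\le\eta,\qquad |d\log\omega|\le\eta .
\end{equation}
Moreover, with $\beta=V_\infty^2/(1+V_\infty^2)$,
\begin{equation}\label{eq:beta}
-dV(X)=\frac{|\grad V|^2}{\omega}\ge\beta\,\omega\ge\beta\qquad\text{on } M\setminus K .
\end{equation}

\begin{proposition}\label{prop:cerami}
If $\cJ$ has a Cerami sequence at a level $a>0$, then $\Sigma$ carries a brake orbit.
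\end{proposition}

\begin{proof}
We may assume $\cJ(c_j)>0$ for all $j$. We write $c=c_j$ and omit the index from all quantities derived from $c$. Limits are taken as $j\to\infty$, and ``bounded'' means bounded independently of $j$.

\smallskip
\emph{Step 1: approximate trajectories.}
Put $A=\sqrt{\cJ(c)}$, $T=\cE(c)/A$ and $q(t)=c(t/T)$ for $0\le t\le T$. Let $\|\cdot\|_2$ be the $L^2$ norm on $[0,T]$. Since $\cE(c)=AT$ and $\cW(c)=-A/T$, we have
\begin{equation}\label{eq:A}
\tfrac12\|\dot q\|_2^2=-\int_0^TV(q)\,dt=A\to\sqrt a .
\end{equation}
For the same reason, viewing $\xi\in T_cP$ as a vector field along $q$,
\[
d\cJ(c)\xi=A\int_0^T\bigl(\langle\dot q,\nabla_t\xi\rangle-\langle\grad V(q),\xi\rangle\bigr)\,dt .
\]
Define a momentum $p$ and an error $e$ along $q$ by
\begin{equation}\label{eq:pseudo}
\nabla_tp=-\grad V(q),\qquad p(0)=0,\qquad \dot q=p+e .
\end{equation}
Integration by parts gives
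\[
d\cJ(c)\xi=A\Bigl(\int_0^T\langle e,\nabla_t\xi\rangle\,dt+\langle p(T),\xi(T)\rangle\Bigr).
\]
Choose $\xi$ with $\nabla_t\xi=e$ and $\xi(T)=p(T)$, and let $\delta^2=\|e\|_2^2+|p(T)|^2$. Then $d\cJ(c)\xi=A\delta^2$. Also $\int_0^1|\nabla_s\xi|^2ds=T\|e\|_2^2$ and $\max|\xi|\le|p(T)|+\sqrt T\|e\|_2$, so $\|\xi\|^2\le3(1+T)\delta^2$. Thus $A\delta\le\sqrt{3(1+T)}\,\|d\cJ(c)\|$, which tends to zero by \eqref{eq:cerami}. Together with \eqref{eq:A} this gives
\begin{equation}\label{eq:small}
\|e\|_2\to0,\qquad |p(T)|\to0,\qquad \tfrac12\|p\|_2^2\to\sqrt a .
\end{equation}

\emph{Step 2: the paths stay in a compact set.}
Integrate the identity
\[
\frac{d}{dt}\langle p,X(q)\rangle=\frac{|\grad V(q)|^2}{\omega(q)}+\langle p,\nabla_{\dot q}X\rangle
\]
over $[0,T]$. By \eqref{eq:X} we obtain
\begin{equation}\label{eq:key}
\int_0^T\frac{|\grad V(q)|^2}{\omega(q)}\,dt\ \le\ |p(T)|+\|p\|_2\,\|\dot q\|_2\,\max_t\eta(q(t)) .
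\end{equation}
The right side is bounded. By \eqref{eq:beta}, the time that $q$ spends outside $K$ is bounded. By Cauchy--Schwarz and \eqref{eq:A}, so is the length of the part of $q$ outside $K$, and hence so is the oscillation of $t\mapsto d(q(t),K)$.

Suppose that no compact set contains all the paths. Then $\min_td(q(t),K)\to\infty$ along a subsequence. Along it the right side of \eqref{eq:key} tends to zero, and \eqref{eq:beta} gives $\int_0^T\omega(q)\,dt\to0$. This integral dominates both $T$ and, by \eqref{eq:pseudo}, $\max|p|$. Therefore $\|p\|_2\to0$, contrary to \eqref{eq:small}. So all the paths lie in one compact set $C$.

\smallskip
\emph{Step 3: bounds on $T$.}
By \eqref{eq:A} we have $A\le T\max_C|V|$, so $T$ is bounded away from zero. As $\omega$ is bounded on $C$, \eqref{eq:key} shows that $\|\grad V(q)\|_2$ is bounded. Now
\[
\frac{d}{dt}H(q,p)=\langle\grad V(q),e\rangle,\qquad
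\int_0^TH(q,p)\,dt=\tfrac12\|p\|_2^2-A .
\]
By \eqref{eq:small}, both the oscillation and the mean of $H(q,p)$ tend to zero. Thus $H(q,p)\to0$ uniformly, and the curves $(q,p)$ lie in one compact subset of $TM$. The function $|p|^2+|\grad V(q)|^2$ is positive on $\Sigma$ by regularity. For large $j$ it therefore has a uniform positive lower bound along these curves. Its integral over $[0,T]$ is bounded, so $T$ is bounded.

\smallskip
\emph{Step 4: the limit.}
By \eqref{eq:pseudo}, the curve $z(s)=(q,p)(Ts)$, $0\le s\le1$, solves $z'=TX_H(z)$ up to an error whose $L^2$ norm in the Sasaki metric is $\sqrt T\|e\|_2\to0$. These curves lie in a compact set, and so they are equicontinuous. Along a subsequence, $T\to T_*>0$ and $z\to z_*$ uniformly. Passing to the limit in the integrated equation, in local coordinates, gives $z_*'=T_*X_H(z_*)$. The curve $z_*$ lies on $\Sigma$ by Step~3, and its momentum vanishes at both ends by \eqref{eq:pseudo} and \eqref{eq:small}. Hence $t\mapsto z_*(t/T_*)$ is a brake orbit.
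\end{proof}

\section{The topology of the hypersurface and of its projection}\label{sec:top}

We use Poincar\'e--Lefschetz duality: for an oriented $m$-manifold $Q$ with boundary, not necessarily compact, $H_i(Q,\partial Q)\cong H_c^{m-i}(Q)$; see \cite[\S3.3]{hatcher}.

\begin{proposition}\label{prop:top}
Let $M$ be non-compact and orientable, and let $k\ge0$. Then $H_{k+n}(\Sigma)$ is a quotient of $H_{k+1}(M,M\setminus N)$.
\end{proposition}

\begin{proof}
The set $D=\{H\le0\}$ is an oriented $2n$-manifold with boundary $\Sigma$. Scaling the fibers gives a proper deformation retraction of $D$ onto $N$. The $n$-manifold $N$ has no compact component without boundary, since such a component would be all of $M$. Hence $H_{k+n}(D)\cong H_{k+n}(N)=0$, and the boundary map $H_{k+n+1}(D,\Sigma)\to H_{k+n}(\Sigma)$ is onto. By duality,
\[
H_{k+n+1}(D,\Sigma)\cong H_c^{n-k-1}(D)\cong H_c^{n-k-1}(N)\cong H_{k+1}(N,\partial N).
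\]
A collar of $\partial N$ and excision identify the last group with $H_{k+1}(M,M\setminus N)$.
\end{proof}

\section{The link}\label{sec:link}

In this section and the next we assume the hypotheses of Theorem~\ref{thm:brake}.

\subsection{The parameter $\rho$}
The bounded vector field $X$ has a complete flow $\phi_t$, along which $V$ does not increase. Consider the closed set $N_1=\phi_1(N)\subset N$.

\begin{lemma}\label{lem:rho}
The inclusion $(M,M\setminus N)\to(M,M\setminus N_1)$ induces an isomorphism in homology. There is $\rho>0$ such that $V(y)\le-\rho$ whenever $d(y,N_1)\le\rho$.
\end{lemma}

\begin{proof}
For $0\le t\le1$ we have $N_1\subset\phi_t(N)$. So $\phi_t$ is a homotopy of maps $(M,M\setminus N)\to(M,M\setminus N_1)$ from the inclusion to a homeomorphism of pairs.

If no $\rho$ exists, there are $x_j\in N$ and $y_j\in M$ with $d_j=d(y_j,\phi_1(x_j))\to0$ and $\liminf V(y_j)\ge0$. Since $0$ is a regular value, $V\circ\phi_1<0$ on $N$. Hence $x_j$ has no accumulation point, and $d(x_j,K)\to\infty$. For large $j$ the ball of radius $2$ about $x_j$ misses $K$, and by \eqref{eq:X} we have $\frac12\omega(x_j)\le\omega\le2\omega(x_j)$ on it. This ball contains the flow line from $x_j$ to $\phi_1(x_j)$ and a shortest geodesic from there to $y_j$. Integrating $dV$ along these two curves and using \eqref{eq:beta}, we get
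\[
V(y_j)\le\bigl(-\tfrac12\beta+2d_j\bigr)\,\omega(x_j)\le-\tfrac14\beta
\]
for large $j$, a contradiction.
\end{proof}

A path $c$ has length at most $\sqrt{2\cE(c)}$. Consequently
\begin{equation}\label{eq:short}
c(0)\in N_1\ \text{ and }\ 2\cE(c)\le\rho^2\quad\Longrightarrow\quad\cW(c)\le-\rho .
\end{equation}

\subsection{The linking sets}
One of the two linking sets is
\[
B=\{c\in P\mid c(0)\in N_1,\ 2\cE(c)=\rho^2\}.
\]
For the other, take a relative cycle representing a non-zero class in $H_*(M,M\setminus N)$. Let $Y$ be its support and $Z\subset Y\setminus N$ the support of its boundary. Both sets are compact. By Lemma~\ref{lem:rho}, the inclusion $(Y,Z)\to(M,M\setminus N_1)$ is non-zero in homology.

Let $\Gamma$ be the set of continuous maps $h:[0,1]\times Y\to P$, $(r,y)\mapsto h_r(y)$, such that
\begin{enumerate}
\item[(a)] $h_0(y)$ is the constant path at $y$;
\item[(b)] $\cW\circ h>0$ on $S=(\{1\}\times Y)\cup([0,1]\times Z)$.
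\end{enumerate}

\begin{lemma}\label{lem:nonempty}
The set $\Gamma$ is not empty.
\end{lemma}

\begin{proof}
Any point of a connected manifold can be moved to any other by a diffeomorphism that is smoothly isotopic to the identity \cite[\S4]{milnor}. The set $M\setminus N$ is open and non-empty, and $Y$ is compact. So there are finitely many such diffeomorphisms $\psi_i$ with $Y\subset\bigcup_i\psi_i^{-1}(M\setminus N)$. Running through their isotopies forth and back, one after another, gives a smooth family $F_s:M\to M$, $0\le s\le1$, that starts at the identity and passes through every $\psi_i$.

For $(r,y)\in[0,1]\times Y$ let $\gamma(s)=F_{rs}(y)$. If $(r,y)\in S$, then $\gamma$ visits $\{V>0\}$. We slow it down there. Put $V_+=\max(V,0)$. Since $S$ is compact, there is $\lambda>0$ such that
\[
\int_0^1V(\gamma)\bigl(1+\lambda V_+(\gamma)\bigr)\,ds
=\int_0^1V(\gamma)\,ds+\lambda\int_0^1V_+(\gamma)^2\,ds>0\qquad\text{on } S.
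\]
For each $(r,y)$ let $\sigma$ be the increasing $C^1$ diffeomorphism of $[0,1]$ whose derivative is proportional to $1+\lambda V_+(\gamma)$, and set $h_r(y)=\gamma\circ\sigma^{-1}$. This path depends continuously on $(r,y)$ in the $C^1$ topology. Property (a) is clear, and (b) holds because $\cW(h_r(y))=\int_0^1V(\gamma)\,\sigma'\,ds$.
\end{proof}

\begin{lemma}\label{lem:link}
The image of every $h\in\Gamma$ meets $B$.
\end{lemma}

\begin{proof}
Consider the open subsets
\[
P_0=\{c\mid c(0)\notin N_1\},\qquad P_-=P_0\cup\{2\cE<\rho^2\},\qquad P_+=P_0\cup\{2\cE>\rho^2\}
\]
of $P$. We have $P_-\cup P_+=P\setminus B$ and $P_-\cap P_+=P_0$. By excision, inclusion induces an isomorphism $H_*(P_-,P_0)\cong H_*(P\setminus B,P_+)$.

The map $h_0:(Y,Z)\to(P_-,P_0)$ is non-zero in homology, because its composition with $c\mapsto c(0)$ is the inclusion $(Y,Z)\to(M,M\setminus N_1)$. Hence $h_0:(Y,Z)\to(P\setminus B,P_+)$ is non-zero in homology as well.

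On the other hand, $h(S)\subset P_+$ by (b) and \eqref{eq:short}. If $h$ missed $B$, it would be a homotopy of maps $(Y,Z)\to(P\setminus B,P_+)$ from $h_0$ to a map with image in $P_+$. Such a map is zero in homology, a contradiction.
\end{proof}

\section{The minimax value}\label{sec:minimax}

Define
\[
a=\inf_{h\in\Gamma}\ \max_{[0,1]\times Y}\cJ\circ h .
\]

\begin{proposition}\label{prop:minimax}
We have $\rho^3/2\le a<\infty$, and $\cJ$ has a Cerami sequence at level $a$.
\end{proposition}

\begin{proof}
By \eqref{eq:short}, $\cJ\ge\rho^3/2$ on $B$. The bounds on $a$ follow from Lemmas~\ref{lem:nonempty} and~\ref{lem:link}.

Give $P$ the metric $\|\xi\|_*=\|\xi\|/\sqrt{1+\cE}$. From $|d\cE(\xi)|\le\sqrt{2\cE}\,\|\xi\|$ we see that $\log(1+\cE)$ is Lipschitz for this metric. So the two metrics are equivalent on $*$-bounded sets, and the new one is complete too. The second condition in \eqref{eq:cerami} reads $\|G(c_j)\|_*\to0$, where $G$ is the gradient of $\cJ$ in the new metric.

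Suppose there is no Cerami sequence at level $a$. Then there is $0<\epsilon<a/2$ with $\|G\|_*\ge\epsilon$ on $\{|\cJ-a|\le2\epsilon\}$. Choose a smooth $\chi:\mR\to[0,1]$ that is supported in $(a-2\epsilon,a+2\epsilon)$ and equals $1$ on $[a-\epsilon,a+\epsilon]$. The vector field $-\chi(\cJ)\,G/\|G\|_*^2$ is smooth and $*$-bounded, so its flow is complete. Its time-$2\epsilon$ map $\Phi$ sends $\{\cJ\le a+\epsilon\}$ into $\{\cJ\le a-\epsilon\}$ and fixes $\{\cJ\le0\}$ pointwise. The last set contains the constant paths and the paths with $\cW>0$. Thus $\Phi\circ h\in\Gamma$ for every $h\in\Gamma$. Taking $h$ with $\max\cJ\circ h\le a+\epsilon$ contradicts the definition of $a$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:brake}]
Proposition~\ref{prop:minimax} provides a Cerami sequence at a positive level, and Proposition~\ref{prop:cerami} turns it into a brake orbit on $\Sigma$.
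\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (ii) and Proposition~\ref{prop:top}, $H_{k+1}(M,M\setminus N)\ne0$. As $M$ is a retract of $\Lambda M$, (i) gives $H_{k+1}(M)=0$, and so $N\ne M$. Theorem~\ref{thm:brake} yields a trajectory $(q,p):[0,T]\to\Sigma$ with $p(0)=0$ and $p(T)=0$. The rule $(q,p)(-t)=(q(t),-p(t))$ extends it to a trajectory on $[-T,T]$ with equal endpoints. This periodic orbit is not constant, because $X_H\ne0$ on $\Sigma$. In $T^*M$ it is homotopic to its projection to $M$, which is a path followed by its reverse. Hence it is contractible.
\end{proof}

\begin{remark}
Hypothesis (i) served only to show that $N\neq M$. Non-compactness of $M$, which is the setting of~\cite{bprv}, served only to exclude that $N$ is a closed manifold. So the proof of Theorem~\ref{thm:main} also works for closed $M$ if $V$ is positive somewhere. If $M$ is closed and $V<0$, there are no brake orbits, and the question becomes that of closed geodesics of the Jacobi metric, which we do not consider.
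\end{remark}

\begin{thebibliography}{99}

\bibitem{benci}
V.~Benci.
Closed geodesics for the Jacobi metric and periodic solutions of prescribed energy of natural Hamiltonian systems.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1:401--412, 1984.

\bibitem{bolotin}
S.~V. Bolotin.
Libration motions of natural dynamical systems.
{\em Vestnik Moskov. Univ. Ser. I Mat. Mekh.}, (6):72--77, 1978.

\bibitem{cerami}
G.~Cerami.
Un criterio di esistenza per i punti critici su variet\`a illimitate.
{\em Istit. Lombardo Accad. Sci. Lett. Rend. A}, 112:332--336, 1978.

\bibitem{contreras}
G.~Contreras.
The Palais--Smale condition on contact type energy levels for convex Lagrangian systems.
{\em Calc. Var. Partial Differential Equations}, 27:321--395, 2006.

\bibitem{gluckziller}
H.~Gluck and W.~Ziller.
Existence of periodic motions of conservative systems.
In {\em Seminar on minimal submanifolds}, pages 65--98. Princeton Univ. Press, 1983.

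\bibitem{hatcher}
A.~Hatcher.
{\em Algebraic topology}. Cambridge Univ. Press, 2002.

\bibitem{klingenberg}
W.~Klingenberg.
{\em Riemannian geometry}. De Gruyter, second edition, 1995.

\bibitem{llz}
F.~Li, B.~Li, and S.~Zhang.
Some applications of generalized mountain pass lemma.
arXiv:1402.5725, 2014.

\bibitem{milnor}
J.~Milnor.
{\em Topology from the differentiable viewpoint}. Univ. Press of Virginia, 1965.

\bibitem{offin}
D.~Offin.
A class of periodic orbits in classical mechanics.
{\em J. Differential Equations}, 66:90--117, 1987.

\bibitem{rabinowitz}
P.~H. Rabinowitz.
Periodic solutions of Hamiltonian systems.
{\em Comm. Pure Appl. Math.}, 31:157--184, 1978.

\bibitem{sz}
S.~Suhr and K.~Zehmisch.
Linking and closed orbits.
arXiv:1305.2799, 2013.

\bibitem{bprv}
J.~B. van den Berg, F.~Pasquotto, T.~O. Rot, and R.~C.~A.~M. Vandervorst.
On periodic orbits in cotangent bundles of non-compact manifolds.
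arXiv:1303.6461, 2013.

\bibitem{bpv}
J.~B. van den Berg, F.~Pasquotto, and R.~C. Vandervorst.
Closed characteristics on non-compact hypersurfaces in $\mR^{2n}$.
{\em Math. Ann.}, 343:247--284, 2009.

\bibitem{groesen}
E.~W.~C. van Groesen.
Analytical mini-max methods for Hamiltonian brake orbits of prescribed energy.
{\em J. Math. Anal. Appl.}, 132:1--12, 1988.

\bibitem{viterbo}
C.~Viterbo.
A proof of Weinstein's conjecture in $\mR^{2n}$.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 4:337--356, 1987.

\bibitem{weinstein}
A.~Weinstein.
Periodic orbits for convex Hamiltonian systems.
{\em Ann. of Math. (2)}, 108:507--518, 1978.

\end{thebibliography}

\end{document}
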